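\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ra}{\rightarrow}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A classification of surface observables for AKSZ gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
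We determine all gauge-invariant and reparametrization-invariant observables supported on a closed surface of genus at least three and depending rationally on the holonomy. The result applies to AKSZ sigma models whose target is linear over a reductive Lie algebra, including Chern-Simons theory and $BF$ theory in any dimension. In every ghost number, the observables are polynomials in two families coming from Hamiltonian $Q$-bundles: local observables and torsion observables. This gives an exact criterion for the existence of non-local Wilson surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wilson loops are the basic observables of a gauge theory, and in Chern-Simons theory their expectation values are knot invariants. It is an old problem to find their counterpart for surfaces. The difficulty is that a surface has no preferred ordering of its points, so that reparametrization invariance is very restrictive \cite{Teitelboim}.

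In a topological theory one can avoid orderings by placing an auxiliary field theory on the surface and integrating out its fields. This was done by Cattaneo and Rossi \cite{CR} for $BF$ theory, see also \cite{ACM}. Mnev \cite{Mnev} turned it into a general construction for AKSZ sigma models \cite{AKSZ}, whose input is a Hamiltonian $Q$-bundle over the target. On a surface he could perform the integral in two cases. If the fiber is a point, the result is \textit{local}. If the integral is Gaussian, the result is a \textit{torsion}. He asked for further examples and for the isotopy invariants given by the expectation values.

In this paper we prove a converse to this construction: for a large class of models, local and torsion observables generate all observables on a surface. We do not assume that the observable comes from an auxiliary theory.

Let $H$ be a connected complex reductive group with Lie algebra $\h$, and let $V$ be a finite-dimensional $\ZZ$-graded $H$-module. We consider the target
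\be \MM=\h[1]\oplus V,\qquad Q\psi=\tfrac12[\psi,\psi],\qquad Qv=\psi\cdot v \label{target}\ee
where $\psi$ and $v$ are the coordinates on the two summands. Chern-Simons theory has $V=0$, and $BF$ theory in dimension $D$ has $V=\h^*[D-2]$. Taking $V=V_0[1]$ gives the gauge group $H\ltimes V_0$, that is, any connected algebraic group with abelian unipotent radical.

Let $\gamma$ be a closed oriented surface of genus $g$ in spacetime. A solution of the field equations restricts on $\gamma$ to a flat connection with holonomy $\rho$ and a class $[\Phi]\in H^\bullet(\gamma,V_\rho)$. By an \textit{observable} we mean a gauge-invariant function of this data which is rational in $\rho$ and polynomial in $[\Phi]$, with the $H$-bundle topologically trivial (definition \ref{def: obs}). We allow poles because torsion observables have them.

\begin{thm}\label{thm: main}
Let $g\geq 3$. The algebra of observables invariant under orientation-preserving diffeomorphisms of $\gamma$ is generated by:
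\begin{enumerate}[(i)]
\item the local observables $\ell(\Phi_{(0)})$, $\int_\gamma\ell(\Phi)$ and $\int_\gamma\theta(\Phi)$, where $\ell$ is a linear and $\theta$ a quadratic $H$-invariant function on $V$;
\item the torsion observables $T_{R,u}$ of section \ref{sec: torsion}, associated to $H$-modules $R$ with trivial determinant and to equivariant maps $u_j:V\ra R$.
\end{enumerate}
An observable invariant under a subgroup of finite index of the mapping class group is invariant under the whole group.
\end{thm}

This has the following consequences, worked out in section \ref{sec: examples}.
\begin{itemize}
\item Chern-Simons and $BF$ theories with simple gauge group have no non-constant invariant observables of ghost number zero on $\gamma$. Quantum corrections do not change this, in the sense of proposition \ref{prop: quantum}. So expectation values of such observables do not depend on the embedding.
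\item In four-dimensional $BF$ theory, the Cattaneo-Rossi Wilson surface of genus $g$ is, at a generic connection, a power of a local observable.
\item Non-local Wilson surfaces exist in every genus $g\geq3$ for suitable $V$. For semisimple $H$, proposition \ref{prop: criterion} says exactly when.
\end{itemize}

For $V=0$ and the whole mapping class group, theorem \ref{thm: main} follows from the ergodicity theorems of Goldman \cite{Goldman97} and Pickrell-Xia \cite{PX}. For $V\neq0$ it is a statement about the action of the mapping class group on the bundles $H^1(\gamma,R_\rho)$ over the moduli space of flat connections. When $\rho$ has finite image, the stabilizer of $\rho$ acts on the fiber by a Prym representation, and its Zariski closure was studied in \cite{Looijenga,GLLM,LLS}. Our groups are the analogs of theirs for $\rho$ with Zariski dense image. As in \cite{GLLM} and \cite{DT}, we use a handle on which the holonomy is trivial. In our situation the stabilizer of $\rho$ is too small, and the new step is to take a Zariski closure along a family of connections before passing to the stabilizer. Torsion was used as an invariant of Nielsen equivalence classes by Lustig and Moriah \cite{LM}.

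\subsection{Logic of the proof}
\begin{enumerate}[(i)]
\item Choose $\rho_0$ with Zariski dense image and trivial holonomy on one handle. Sliding a foot of this handle moves $\rho_0$ in a family parameterized by $H$. Over this family the slides act on twisted cohomology through an algebraic group.
\item The elements of this algebraic group which fix $\rho_0$, together with the Dehn twists of the handle, generate a product $K$ of classical groups.
\item Applied to the tangent space, this shows that the orbit of $\rho_0$ is Zariski dense. So an invariant observable is determined by its value at $\rho_0$.
\item This value is an invariant of $K$, hence a polynomial in pairings and determinants. The pairings extend to local observables and the determinants to torsion observables.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec: reminder} is a reminder on flat connections and contains the definition of observables. Section \ref{sec: families} describes the two families. Steps (i), (ii) are carried out in section \ref{sec: slides}, and steps (iii), (iv) in section \ref{sec: proof}. Section \ref{sec: examples} contains examples. Section \ref{sec: final} lists the cases which the theorem does not cover.

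\section*{Terminology, notations}
Varieties and representations are algebraic and over $\CC$. The words ``closed'' and ``dense'' refer to the Zariski topology. An irreducible module is \textit{orthogonal} or \textit{symplectic} if it has a non-zero invariant form which is symmetric or skew, respectively.

We set $[x,y]=xyx^{-1}y^{-1}$ and write
\be \Gamma=\pi_1(\gamma)=\Big\langle a_1,b_1,\ldots,a_{g-1},b_{g-1},a,b\;\Big|\; \prod_{i<g}[a_i,b_i]\cdot[a,b]=1\Big\rangle \label{Gamma}\ee
We denote by $\Mod$ the group of orientation-preserving automorphisms of $\Gamma$, that is, the mapping class group of $\gamma$ with a base point. Inner automorphisms act by gauge transformations, so on observables the action factors through the mapping class group of $\gamma$. Throughout, $g\geq3$ and $\Mod'\subset\Mod$ is a subgroup of finite index.

For $\rho:\Gamma\ra H$ and an $H$-module $R$, we denote by $Z^1(\rho,R)$ the space of maps $\phi:\Gamma\ra R$ with $\phi(xy)=\phi(x)+\rho(x)\phi(y)$. We write $H^i(\rho,R)$ for $H^i(\gamma,R_\rho)$. The $k$-form component of a superfield $\Phi$ is $\Phi_{(k)}$.

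\section{Flat connections reminder}\label{sec: reminder}

\subsection{The space of connections}
A maximal compact subgroup of $H$ is connected and is topologically generated by two elements. Let $\rho_0:\Gamma\ra H$ send $a_1,a_2$ to two such elements and the other generators to $1$. Its image is dense in $H$.

If $H^0(\rho,\h)$ is the center of $\h$, then the map $H^{2g}\ra[H,H]$ given by the relator of (\ref{Gamma}) is a submersion at $\rho$. Then $\Hom(\Gamma,H)$ is smooth at $\rho$, with tangent space $Z^1(\rho,\h)$ \cite{Goldman84}. This applies to $\rho_0$. Let $X$ be the unique irreducible component of $\Hom(\Gamma,H)$ through $\rho_0$. It parameterizes flat connections on the trivial bundle, and it is preserved by conjugation since $H$ is connected.

The component $X$ is also preserved by $\Mod$. Indeed, $\Mod$ is generated by Dehn twists $t_c$. The element $\rho_0(c)$ is semisimple, so it lies in a torus of $H$. Cutting along $c$ and regluing by the elements of this torus gives an irreducible family of connections containing $\rho_0$ and $\rho_0\circ t_c$. So the smooth point $\rho_0\circ t_c$ lies both on $X$ and on $X\circ t_c$, and these components coincide.

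Fix a finite set $S$ of pairwise non-isomorphic irreducible $H$-modules, closed under duality. We take it large enough to contain the trivial module and the constituents of $\h$ and of all other modules under discussion. Let $X^\circ\subset X$ be the open set where $H^0(\rho,R)=0$ for all non-trivial $R\in S$. It is smooth and contains every $\rho\in X$ with dense image. By Poincar\'e duality, $H^2(\rho,R)=0$ on $X^\circ$ for these $R$ as well. So cocycles, coboundaries and cohomology form vector bundles over $X^\circ$, and
$$\dim H^1(\rho,R)=(2g-2)\dim R\quad\mbox{for non-trivial }R\in S,\qquad \dim H^1(\rho,\CC)=2g$$

\subsection{Observables}
An element $k\in H$ acts on pairs $(\rho,\phi)$ by $(k\rho k^{-1},k\phi)$, and an element $p\in\Mod$ acts by $(\rho\circ p,\phi\circ p)$.

\begin{definition}\label{def: obs}
An \textit{observable} on $\gamma$ for the target (\ref{target}) is an $H$-invariant rational section over $X$ of the bundle of graded-commutative algebras
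$$\Sym\big(H^\bullet(\rho,V)^*\big)$$
\end{definition}

These are the gauge-invariant functions on solutions of the field equations on $\gamma$, at a generic connection. If $\h$ has a center, its ghosts and antifields have zero-modes which decouple, and we leave them out.

The coefficients of an observable are objects of the following kind.

\begin{definition}
Let $R_1,\ldots,R_k\in S$. An \textit{invariant tensor} is a family of multilinear forms
$$f_\rho:\ H^1(\rho,R_1)\otimes\cdots\otimes H^1(\rho,R_k)\ra\CC$$
which is rational in $\rho\in X$ and invariant under $H$ and $\Mod'$.
\end{definition}

\section{Local and torsion observables}\label{sec: families}

\subsection{Local observables}
The cup product
\be H^1(\rho,R)\otimes H^1(\rho,R^*)\ra\CC \label{cup}\ee
is a non-degenerate invariant tensor. On $H^1(\rho,R)$ it gives a skew form if $R$ is orthogonal and a symmetric form if $R$ is symplectic.

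An $H$-invariant polynomial $\theta$ on $V$ is a $Q$-closed function on $\MM$. It defines a Hamiltonian $Q$-bundle whose fiber is a point, and hence the observable $\int_\gamma\theta(\Phi)$ \cite{Mnev}. For linear invariants $\ell$, the observables $\ell(\Phi_{(0)})$ and $\int_\gamma\ell(\Phi)$ are the coordinates on $H^0(\rho,V)$ and $H^2(\rho,V)$.

Let $u:V\ra R$ and $u':V\ra R^*$ be equivariant and put $\theta(v)=\langle uv,u'v\rangle$. Then $\int_\gamma\theta(\Phi)$ is the cup product of $[u\Phi_{(1)}]$ and $[u'\Phi_{(1)}]$, up to a sign and to products of the linear observables.

\subsection{Torsion observables}\label{sec: torsion}
Let $R$ be a direct sum of non-trivial modules from $S$ such that $\det R$ is the trivial character. Put $d=\dim R$ and $n=(2g-2)d$. The presentation (\ref{Gamma}) gives the cellular cochain complex
\be R\xrightarrow{\ d^0\ }R^{2g}\xrightarrow{\ d^1\ }R \label{complex}\ee
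For $\rho\in X^\circ$ the map $d^0$ is injective and $d^1$ is surjective. Fix a basis $r_1,\ldots,r_d$ of $R$, and choose $s_i\in R^{2g}$ with $d^1s_i=r_i$. For cocycles $\phi_1,\ldots,\phi_n$ put
\be \tau_R(\phi_1,\ldots,\phi_n)=\det\big(d^0r_1,\ldots,d^0r_d,\ \phi_1,\ldots,\phi_n,\ s_1,\ldots,s_d\big) \label{tau}\ee

\begin{prop}\label{prop: tau}
Formula (\ref{tau}) defines an invariant tensor. It is regular on $X^\circ$, invariant under all of $\Mod$, and at each $\rho\in X^\circ$ it is a volume form on $H^1(\rho,R)$.
\end{prop}

\begin{proof}
The first $d+n$ vectors in (\ref{tau}) lie in $\ker d^1$, which has dimension $d+n$. So the determinant depends only on the classes $[\phi_j]$ and not on the $s_i$, and it is non-zero exactly when these classes form a basis. Locally on $X^\circ$ the $s_i$ can be chosen regularly. Invariance under $H$ holds because $H$ acts on $R$ with determinant one.

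Formula (\ref{tau}) computes the Reidemeister torsion. We use its topological invariance in the sign-refined form \cite{FT}: a flat bundle with a parallel volume form on a closed manifold, together with an orientation of the real homology, determines a generator of the determinant line of the twisted cohomology, naturally with respect to diffeomorphisms. This generator is given by the cellular formula, up to a sign which depends only on the cell complex, its homology orientation and the dimensions involved. An orientation-preserving diffeomorphism of $\gamma$ acts symplectically on $H_1(\gamma,\RR)$, so it preserves the orientation of $H_\bullet(\gamma,\RR)$. Hence it preserves $\tau_R$.
\end{proof}

For homogeneous equivariant maps $u_1,\ldots,u_n:V\ra R$ we define
\be T_{R,u}=\tau_R\big([u_1\Phi_{(1)}],\ldots,[u_n\Phi_{(1)}]\big) \label{T}\ee

\begin{rem}\label{rem: push-forward}
This is a BV push-forward of the kind considered in \cite{Mnev}. Introduce parameters $\epsilon_j$, of degrees such that $\xi=\sum_j\epsilon_j u_j(v)$ has degree $2$. The formula $Qq=\psi\cdot q+\xi$ defines a $Q$-bundle over $\MM$ with fiber $R[1]$. Its cotangent lift is a Hamiltonian $Q$-bundle of degree $1$, with fiber $R[1]\oplus R^*$ and Hamiltonian $\langle p,\psi\cdot q+\xi\rangle$. The auxiliary action is
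$$S_\gamma=\int_\gamma\langle\mathbf{p},\,d_A\mathbf{q}+\xi(\Phi)\rangle$$
Replace forms by the cellular cochains (\ref{complex}), as in \cite{CMR}. Fix the gauge by restricting the $1$-cochain component of $\mathbf q$ to the span of the $s_i$, and its conjugate variable to the annihilator of this span. The even Gaussian integral is then a constant, and the odd one is a constant times $\tau_R(\xi,\ldots,\xi)$. Its coefficient at $\epsilon_1\cdots\epsilon_n$ is a non-zero multiple of (\ref{T}). Triviality of $\det R$ is the tracelessness condition imposed in \cite{Mnev}. The proofs below use only the definition (\ref{T}).
\end{rem}

\section{Handle slides}\label{sec: slides}

\subsection{The group of slides}
Cut $\gamma$ along $b$. The fundamental group of the resulting surface is the free subgroup $F\subset\Gamma$ generated by the $a_i,b_i$ and $b$. It contains the second boundary loop
$$c=aba^{-1}=\Big(\prod_{i<g}[a_i,b_i]\Big)^{-1}b$$
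and $\Gamma$ is generated by $F$ and $a$ with the single relation $aba^{-1}=c$. Capping both holes gives a surface of genus $g-1$. Let $\Gamma'$ be its fundamental group and let $\pi:F\ra\Gamma'$ be the projection, which kills $b$ and $c$.

Let $P\subset\Mod$ be the subgroup of automorphisms $p$ such that
$$p(F)=F,\qquad \pi\circ p=\pi\ \mbox{ on }F,\qquad p(a)=w_p\,a\ \mbox{ with }w_p\in F$$
The elements $\pi(w_p)$ form a subgroup of $\Gamma'$, and \textit{this subgroup is all of $\Gamma'$}. Geometrically, one slides the second foot of the handle along an arbitrary loop.

Here is an algebraic verification. Put $\alpha=a_{g-1}$, $\beta=b_{g-1}$, $\delta=\beta^{-1}c$. The substitution
$$\alpha\mapsto\alpha\beta^{-1}\delta^{-1},\qquad \beta\mapsto\delta\beta\delta^{-1},\qquad c\mapsto\delta c\delta^{-1},\qquad a\mapsto\delta a$$
fixes $[\alpha,\beta]c$. Fixing the other generators, we get an element of $P$ with $\pi(w_p)=\beta^{-1}$. Mapping classes supported on the first $g-1$ handles normalize $P$, and the images of $\beta$ under them generate $\Gamma'$.

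\subsection{The algebraic group of slides}
On $F$ the connection $\rho_0$ factors through $\Gamma'$. For $t\in H$ let $\rho_{(t)}$ be the connection which equals $\rho_0$ on $F$ and sends $a$ to $t$. These connections form a closed subvariety
$$X_1\subset X^\circ,\qquad X_1\cong H,\qquad \rho_{(1)}=\rho_0$$
For an $H$-module $R$ put $W_R=Z^1(F,R)\oplus R$, where $F$ acts through $\rho_0$. This space does not depend on $t$. A cocycle of $\rho_{(t)}$ is determined by its restriction $\phi$ to $F$ and its value $x$ on $a$. So the bundle of cocycles over $X_1$ is the closed subvariety
$$B(R)=\{(t,\phi,x)\in H\times W_R\ |\ t\,\phi(b)=\phi(c)\}$$
An element $p\in P$ acts on it by
\be (t,\phi,x)\ \mapsto\ \big(\rho_0(w_p)\,t,\ \ \phi\circ p,\ \ \phi(w_p)+\rho_0(w_p)\,x\big) \label{action}\ee

The last two components of (\ref{action}) are linear in $(\phi,x)$ and do not involve $t$. So $P$ acts through the algebraic group $H\times\prod_{R\in S}GL(W_R)$. Let $\PP$ be the identity component of the closure of its image, and let $\PP_0$ be the kernel of $\PP\ra H$. The group $\PP$ lies in the closure of the image of $P\cap\Mod'$. Therefore, for any direct sum $R$ of modules from $S$, it acts on $B(R)$, and:
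\begin{itemize}
\item[$(*)$] a closed subset of $B(R)$, or a regular function on $B(R)$, which is invariant under $P\cap\Mod'$ is invariant under $\PP$.
\end{itemize}
In particular $\PP$ preserves the subbundle of coboundaries and the cup products. So $\PP_0$ acts on the spaces $H^1(\rho_0,R)$, preserving (\ref{cup}).

Since $\rho_0(a)=\rho_0(b)=1$, every cocycle of $\rho_0$ vanishes on $[a,b]$. Hence
\be H^1(\rho_0,R)=E_R\oplus R_a\oplus R_b,\qquad E_R=H^1(\Gamma',R) \label{decomp}\ee
where $R_a$ and $R_b$ are copies of $R$ recording the values on $a$ and $b$. Since $g-1\geq2$, the space $E_R$ is non-zero for each $R\in S$.

\begin{prop}\label{prop: slides}
For every collection of linear maps $\lambda_R:E_R\ra R_a$, $R\in S$, there is an element of $\Lie(\PP_0)$ whose action on $H^1(\rho_0,R)$ restricts to $\lambda_R$ on $E_R$ for every $R$.
\end{prop}

\begin{proof}
Put $Z_R=Z^1(\Gamma',R)\subset Z^1(F,R)$. For $\phi\in Z_R$ we have $\phi\circ p=\phi$. So the action (\ref{action}) on $H$ and on the subspaces $Z_R\oplus R\subset W_R$ is that of the image of $\pi(w_p)$ under the homomorphism
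$$\Gamma'\ra H\ltimes\bigoplus_{R\in S}\Hom(Z_R,R),\qquad w\mapsto\big(\rho_0(w),\ (\phi\mapsto\phi(w))\big)$$
Let $G$ be the closure of the image of $\Gamma'$. It maps onto $H$. The kernel $N$ is an $H$-stable linear subspace of $\bigoplus_R\Hom(Z_R,R)$, so $G$ is connected. Since the elements $\pi(w_p)$ exhaust $\Gamma'$, the group $\PP$ maps onto $G$, and $\PP_0$ maps onto $N$.

The modules $R\in S$ are irreducible and pairwise non-isomorphic. By Schur's lemma,
$$N=\bigoplus_{R\in S}\Hom(Z_R/N_R,R)$$
for some subspaces $N_R\subset Z_R$. Let $\phi\in N_R$. Evaluation on $\phi$ is a regular cocycle $G\ra R$ which pulls back to $\phi$ on $\Gamma'$ and vanishes on $N$. It descends to a regular cocycle of $G/N=H$, which is a coboundary because $H$ is reductive. So $N_R$ consists of coboundaries, and $N$ contains $\bigoplus_R\Hom(E_R,R)$. Passing to Lie algebras gives the statement.
\end{proof}

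\subsection{The symmetry group of the fiber over $\rho_0$}
The Dehn twists $a\mapsto ab$ and $b\mapsto ba$ fix $\rho_0$. In the decomposition (\ref{decomp}) they act trivially on $E_R$ and by the two elementary matrices on $R_a\oplus R_b=R\otimes\CC^2$. Suitable powers of them lie in $\Mod'$ and generate a dense subgroup of $SL_2$.

Define a semisimple group $K$ acting on the spaces $H^1(\rho_0,R)$, $R\in S$, as the product of the following factors:
\begin{itemize}
\item $Sp(H^1(\rho_0,R))$ for each orthogonal $R$, including the trivial module;
\item $SO(H^1(\rho_0,R))$ for each symplectic $R$;
\item $SL(H^1(\rho_0,R))$ for each pair $\{R,R^*\}$ with $R\not\cong R^*$, acting on $H^1(\rho_0,R^*)$ by the dual representation.
\end{itemize}
Each factor has a simple Lie algebra, since the orthogonal groups which occur act in dimension at least $8$.

\begin{prop}\label{prop: K}
The Lie algebra $\kk$ generated by the actions of $\Lie(\PP_0)$ and $\mathfrak{sl}_2$ on $\bigoplus_{R\in S}H^1(\rho_0,R)$ contains $\Lie(K)$.
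\end{prop}

\begin{proof}
Let $\cc\subset\bigoplus_R\mathfrak{gl}(H^1(\rho_0,R))$ be the subalgebra preserving all the pairings (\ref{cup}). It is obtained from $\Lie(K)$ by replacing each factor $\mathfrak{sl}$ by $\mathfrak{gl}$, and it contains $\kk$.

The Cartan element of $\mathfrak{sl}_2$ gives $R_a$, $E_R$, $R_b$ the degrees $1,0,-1$. This grades $\cc$, and $\kk$ is a graded subalgebra. By invariance, the cup product pairs $E_R$ with $E_{R^*}$, and $R_b$ with $R^*_a$.

An element of $\cc_1$ has components $E_R\ra R_a$ and $R_b\ra E_R$. The second is minus the transpose of the component $E_{R^*}\ra R^*_a$. So an element of $\cc_1$ is the same as an arbitrary collection of maps $E_R\ra R_a$. Taking the degree one parts of the elements given by proposition \ref{prop: slides}, we obtain $\cc_1\subset\kk$. Conjugation by the Weyl element of $SL_2$ gives $\cc_{-1}\subset\kk$.

Now $\mathfrak{p}=\cc_1\oplus\cc_{-1}$ is the whole odd-degree part of $\cc$, so $\mathfrak{p}+[\mathfrak{p},\mathfrak{p}]$ is an ideal of $\cc$. It lies in $\kk$. Since $E_R\neq0$ for all $R$, it meets every simple factor of $\Lie(K)$ non-trivially. Hence it contains $\Lie(K)$.
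\end{proof}

\begin{rem}
The actual stabilizer of $\rho_0$ in $\Mod$ preserves the classes pulled back from the group $\rho_0(\Gamma)$. In general these form a proper non-zero subspace of $H^1(\rho_0,R)$, so the closure of the stabilizer does not contain $K$. This is why we took the closure of $P$ first.
\end{rem}

\section{From the fiber over $\rho_0$ to observables}\label{sec: proof}

The group $P\cap\Mod'$ acts on $X_1\cong H$ by left translations, through a subgroup of finite index of $\rho_0(\Gamma)$. Since $H$ is connected, all its orbits on $X_1$ are dense.

\begin{prop}\label{prop: dense}
The orbit of $\rho_0$ under $H\times\Mod'$ is dense in $X$.
\end{prop}

\begin{proof}
Let $Y$ be the closure of the orbit, with its reduced structure. It contains $X_1$. The singular locus of $Y$ is a proper closed invariant subset, so it does not contain $\rho_0$. Let $U\subset X_1$ be the open set of points where $Y$ is smooth.

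The restriction of $TX$ to $X_1$ is $B(\h)$, and $TY|_U$ is a subbundle of $B(\h)|_U$. Its closure in $B(\h)$ is invariant under $P\cap\Mod'$, hence under $\PP$ by $(*)$. The fiber of this closure over $\rho_0\in U$ is $T_{\rho_0}Y$. So $T_{\rho_0}Y$ is invariant under $\PP_0$. It is also invariant under the powers of the two Dehn twists which lie in $\Mod'$. Since $Y$ is $H$-invariant, it contains the coboundaries. By proposition \ref{prop: K}, its image $L\subset H^1(\rho_0,\h)$ is a $K$-submodule.

Write $\h=\bigoplus_R R\otimes M_R$. The modules $R$ which occur are orthogonal, so the spaces $H^1(\rho_0,R)$ are pairwise non-isomorphic irreducible $K$-modules. Therefore $L=\bigoplus_R H^1(\rho_0,R)\otimes M'_R$ with $M'_R\subset M_R$. But $L$ contains the tangent space of $X_1$, which is $\h_a=\bigoplus_R R_a\otimes M_R$. So $M'_R=M_R$ and $T_{\rho_0}Y=T_{\rho_0}X$. Since $Y$ is smooth at $\rho_0$ and $X$ is irreducible, $Y=X$.
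\end{proof}

\begin{thm}\label{thm: tensors}
Every invariant tensor is a linear combination, with constant coefficients, of tensors of the following form. Some of the arguments are grouped in pairs and multiplied by the cup product. The remaining ones, if there are any, are inserted in a form $\tau_R$ by means of inclusions $R_i\ra R$.
\end{thm}

\begin{proof}
Let $f$ be an invariant tensor. The set where it is not regular is a proper closed invariant subset of $X^\circ$. By proposition \ref{prop: dense} it does not contain $\rho_0$. It then misses all of $X_1$, because the orbits of $P\cap\Mod'$ on $X_1$ are dense. So $f$ defines a regular function on $B(R_1\oplus\cdots\oplus R_k)$, and by $(*)$ this function is $\PP$-invariant. Thus $f_{\rho_0}$ is invariant under $\PP_0$ and under $SL_2$. By proposition \ref{prop: K} it is invariant under $K$.

We apply the first fundamental theorem of invariant theory \cite{Weyl} to each factor of $K$. It says that the multilinear invariants of vectors for $Sp$ are spanned by products of pairings. For $SO$, and for $SL$ acting on vectors and covectors, they are spanned by products of pairings and determinants. So $f_{\rho_0}$ is a linear combination of products of cup products and of determinants on spaces $H^1(\rho_0,R')$, with $R'\in S$ not orthogonal.

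Let $Z$ be the identity component of the center of $H$. It fixes $\rho_0$, and it acts on $H^1(\rho_0,R_i)$ by the central character $\chi_{R_i}$. If $\prod_i\chi_{R_i}\neq1$, then $f_{\rho_0}=0$ by gauge invariance.

Suppose that $\prod_i\chi_{R_i}=1$, and consider one of the products above. Let its determinants correspond to $R'_1,\ldots,R'_s$, and put $R=R'_1\oplus\cdots\oplus R'_s$. The two characters in each cup product cancel, so
$$1=\prod_j\chi_{R'_j}^{(2g-2)\dim R'_j}=(\det R)^{2g-2}\quad\mbox{on }Z$$
Since $Z$ is a torus and $H=Z\cdot[H,H]$, the character $\det R$ is trivial. So $\tau_R$ is defined. By proposition \ref{prop: tau}, the product of the $s$ determinants is a multiple of the value of $\tau_R$ at $\rho_0$, composed with the inclusions $R'_j\ra R$.

In either case there is a tensor $f'$ of the required form with $f'_{\rho_0}=f_{\rho_0}$. The difference $f-f'$ vanishes on the orbit of $\rho_0$, so it is zero by proposition \ref{prop: dense}.
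\end{proof}

\begin{proof}[Proof of theorem \ref{thm: main}]
Write $V=\bigoplus_{R\in S}R\otimes M_R$ with graded multiplicity spaces $M_R$. Over $X^\circ$ we have
$$H^\bullet(\rho,V)=\big(H^0(\gamma)\oplus H^2(\gamma)\big)\otimes V^H\ \oplus\ \bigoplus_{R\in S}H^1(\rho,R)\otimes M_R$$
Both $H$ and $\Mod$ act trivially on the first summand, and its coordinates are the linear local observables. Expand a $\Mod'$-invariant observable in these coordinates. The coefficients are invariant polynomials on the second summand.

Polarize their homogeneous components and choose homogeneous bases of the $M_R$. Each coefficient becomes a sum of expressions
$$f\big([u_1\Phi_{(1)}],\ldots,[u_k\Phi_{(1)}]\big)$$
where $f$ is an invariant tensor and the $u_i:V\ra R_i$ are equivariant. By theorem \ref{thm: tensors} and section \ref{sec: families}, such an expression is a polynomial in the observables (i) and (ii). All of these are invariant under the whole of $\Mod$.
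\end{proof}

\section{Examples}\label{sec: examples}

\subsection{Chern-Simons and $BF$ theories}
Let $H$ be simple. For Chern-Simons theory $V=0$, so the invariant observables are the constants.

For $BF$ theory in dimension $D\geq3$ we have $V=\h^*[D-2]$ and $\Phi=B$. The module $\h^*$ is orthogonal, so no determinants are needed in the proof of theorem \ref{thm: tensors}. The only generator is
$$O_2=\int_\gamma(B,B)$$
where $(\,,)$ is the invariant form. The cup product on $H^1(\rho,\h^*)$ is symplectic, and $B_{(1)}$ has ghost number $D-3$. For odd $D$ we get $O_2=0$, and the invariant observables are the constants. For even $D$ they form the algebra
$$\CC[O_2]/(O_2^{\,N+1}),\qquad N=(g-1)\dim H,\qquad |O_2|=2D-6$$
In all cases the part of ghost number zero consists of constants.

For $D=4$, the Hamiltonian $Q$-bundle of the Cattaneo-Rossi observable \cite{CR,Mnev} is that of remark \ref{rem: push-forward}, with $R=\h^*$ and $\xi=v$. So its push-forward over $X^\circ$ is a multiple of $\tau_{\h^*}(B,\ldots,B)$. This is a non-zero invariant observable of degree $2N$ in $B$, and therefore
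$$\tau_{\h^*}(B,\ldots,B)=\mathrm{const}\cdot\Big(\int_\gamma(B,B)\Big)^{N}$$
This agrees with Witten's identification of torsion with the symplectic volume \cite{Witten}. The theorem shows that no other choice of auxiliary theory gives an observable outside $\CC[O_2]$.

\subsection{Expectation values}
The next statement applies to any quantization whose classical limit consists of observables in the sense of definition \ref{def: obs}.

\begin{prop}\label{prop: quantum}
Consider Chern-Simons or $BF$ theory with simple $H$. Let $\OO$ be a $\CC[[\hbar]]$-module without torsion, with $\bigcap_k\hbar^k\OO=0$, with a $\CC[[\hbar]]$-linear action of $\Mod$ and an invariant element $1$. Assume that $\OO/\hbar\OO$ embeds equivariantly in the observables of ghost number zero, with $1$ going to $1$. Then the invariant elements of $\OO$ are the multiples $z\cdot1$ with $z\in\CC[[\hbar]]$.
\end{prop}

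\begin{proof}
Let $O$ be invariant. Its reduction modulo $\hbar$ is a constant $z_0$, so $O=z_0\cdot1+\hbar O'$. Since there is no torsion, $O'$ is invariant. Iterating, we find $z\in\CC[[\hbar]]$ with $O-z\cdot1\in\bigcap_k\hbar^k\OO=0$.
\end{proof}

The normalized expectation value of such an element equals $z$ for every embedding of $\gamma$.

\subsection{Non-local Wilson surfaces}
Call a copy of an irreducible module in $V$ \textit{even} or \textit{odd} according to the parity of the ghost number of the corresponding component of $\Phi_{(1)}$.

\begin{prop}\label{prop: criterion}
Let $H$ be semisimple. There is an invariant observable which is not a polynomial in local ones if and only if, for some irreducible module $R$ which is not orthogonal, $V$ contains an odd copy of $R$ or at least $(2g-2)\dim R$ even copies of $R$.
\end{prop}

\begin{proof}
All $H$-modules have trivial determinant. So, by the proof of theorem \ref{thm: tensors}, the algebra is generated by the local observables and the $T_{R,u}$ with $R$ irreducible and not orthogonal. The form $\tau_R$ is alternating in $n=(2g-2)\dim R$ arguments. Hence $T_{R,u}\neq0$ for some $u$ exactly when there are $n$ independent even arguments or one odd argument, which may be repeated. This proves necessity.

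Conversely, at a fixed $\rho$ the local observables are invariant under $O(H^1(\rho,R))$ if $R$ is symplectic, and under $GL(H^1(\rho,R))$ if $R\not\cong R^*$. A non-zero $T_{R,u}$ transforms by the determinant under these groups. So it is not a polynomial in local observables.
\end{proof}

For example, take the gauge group
$$SL_3\ltimes(\CC^3)^{\oplus m}$$
that is, $H=SL_3$ and $V=(\CC^3)^{\oplus m}[1]$. There are no non-constant local observables. For $m<6g-6$ all invariant observables are constant. For $m=6g-6$ they form the polynomial ring in the single generator
$$T=\tau_{\CC^3}(\phi_1,\ldots,\phi_{6g-6})$$
where the $\phi_j$ are the translational parts of the connection. This is a Wilson surface of ghost number zero which is gauge-invariant, reparametrization-invariant and not a function of local observables. It is an observable for $BF$ theory with this gauge group in any dimension.

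\section{Final remarks}\label{sec: final}

We showed that on surfaces of genus at least three, for the targets (\ref{target}), the local and Gaussian cases of the construction of \cite{Mnev} account for all rational observables. For Chern-Simons and $BF$ theories with simple gauge group this gives a negative answer, for these observables in ghost number zero, to the question about isotopy invariants. We have not constructed new invariants of embeddings. The following cases are not covered.
\begin{itemize}
\item Genus two. The proof needs $E_R\neq0$ and a dense holonomy group on the surface which remains after removing a handle.
\item Observables which are not rational in the holonomy, such as smooth functions, formal power series at the trivial connection, or distributions supported on reducible connections.
\item Targets which are non-linear in $V$, such as gauge groups with non-abelian unipotent radical. For nilpotent gauge groups the problem involves the cokernel of the Johnson homomorphism, cf. \cite{Morita}. It is natural to ask whether the push-forwards of non-Gaussian Hamiltonian $Q$-bundles generate all observables there.
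\end{itemize}

\end{document}
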